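\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\td}{\mathsf{td}}
\newcommand{\reach}{\mathsf{reach}}
\newcommand{\etal}{\emph{et al.}}

\title{Low Treewidth Embeddings of Minor-Free Metrics\\ by Contraction and Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filtser and Le [FOCS'22] showed that every $n$-vertex $K_r$-minor-free graph of diameter $D$ embeds stochastically, with expected additive distortion $+\eps D$, into graphs of treewidth $O_r(\eps^{-2}(\log\log n)^2)$. Their proof carries an embedding through each level of the graph minor structure theorem. We give a short proof of the same result, including the polynomial running time.

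We contract the clusters of a random low-diameter partition, delete one random Baker class from the resulting unweighted minor, and shortcut a tree decomposition of what remains. The structure theorem enters only in the deletion step, where there are no distances to preserve. The proof needs no one-to-many embeddings, and no separate metric argument for vortices, genus, apices or clique-sums. It also shows that embeddings of treewidth $O_r(\eps^{-2}\log^2(2/\eps))$, independent of $n$, exist.
\end{abstract}

\section{Introduction}

Many optimization problems on metrics become tractable when the metric comes from a graph of small treewidth, so one would like to replace a given graph by such a graph while changing distances only slightly. With multiplicative error this has a price: even for planar graphs and constant expected distortion, treewidth $\Omega(\log n)$ is necessary~\cite{CG04}. Fox-Epstein, Klein and Schild~\cite{FKS19} found that additive error is much cheaper. A planar graph of diameter $D$ embeds into a graph of treewidth $\eps^{-O(1)}$ so that no distance shrinks and none grows by more than $\eps D$.

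Cohen-Addad, Filtser, Klein and Le~\cite{CFKL20} showed that no such deterministic embedding exists for $K_6$-minor-free graphs, and turned to random ones. A \emph{stochastic embedding with expected additive distortion $+\eps D$} of $G$ is a random weighted graph $H$ with $V(G)\subseteq V(H)$ such that, for all $u,v\in V(G)$,
\[
 d_H(u,v)\ge d_G(u,v)\ \text{ always},\qquad\text{and}\qquad \E[d_H(u,v)]\le d_G(u,v)+\eps D~.
\]
For $K_r$-minor-free graphs they achieved treewidth $O_r(\eps^{-2}\log n)$. The main theorem of Filtser and Le~\cite{FL22} lowers this to $O_r(\eps^{-2}(\log\log n)^2)$, which yields an efficient PTAS for bounded-capacity vehicle routing in these graphs.

The proof in~\cite{FL22} is long once its dependencies are counted. It builds a low-hop emulator for trees. It combines the emulator with a recursive shortest path decomposition from~\cite{CFKL20} to embed planar graphs with one vortex. It then invokes three reductions of~\cite{CFKL20}, for several vortices, for genus and for apices, and finally glues the embeddings along clique-sums. To permit the gluing, the intermediate embeddings map each vertex to several copies and preserve cliques. Baker's technique~\cite{Baker94}, by contrast, extends to minor-free graphs in about a page, because it ignores distances.

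\begin{question}\label{q:main}
Can the embedding be obtained without tracking distances through the structure theorem?
\end{question}

\subsection{Our Results}

We answer Question~\ref{q:main} positively with a new proof of Theorem~1 of~\cite{FL22}.

\begin{theorem}[Embedding Minor-free Graphs~\cite{FL22}]\label{thm:main}
Fix $r$. Let $G=(V,E,w)$ be a $K_r$-minor-free graph with $n$ vertices and diameter $D$, and let $\eps\in(0,1)$. One can sample in polynomial time a stochastic embedding of $G$ with expected additive distortion $+\eps D$ whose host graph always has treewidth $O_r(\eps^{-2}(\log\log n)^2)$.
\end{theorem}

Apart from textbook facts on tree decompositions, the proof quotes three classical results: the Klein--Plotkin--Rao partition (Theorem~\ref{thm:KPR}), the Robertson--Seymour structure theorem (Theorem~\ref{thm:RS}), on which the original proof also rests, and Eppstein's treewidth bound for surfaces (Theorem~\ref{thm:Epp}). Everything else is proved here. No statement of~\cite{FL22} or~\cite{CFKL20} is used.

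With one more quoted result, the argument also removes the dependence on $n$. We have not seen the following bound stated before, and we claim no running time for it.

\begin{theorem}[Treewidth Independent of $n$]\label{thm:free}
For every $\eps\in(0,1)$, every $K_r$-minor-free graph of diameter $D$ has a stochastic embedding with expected additive distortion $+\eps D$ into graphs of treewidth $O_r(\eps^{-2}\log^2(2/\eps))$.
\end{theorem}

\subsection{Techniques}

Let $\ell\approx\log\log n$, and consider a shortest path $P$ of $G$. The embedding has three steps.

\paragraph{Contraction.} We partition $G$ at random into connected clusters of diameter $\delta\approx\eps D/\ell$ and contract them. The result is again $K_r$-minor-free, and $P$ meets only $O_r(\ell/\eps)$ of its vertices in expectation. So the length of $P$ has been converted into a number of vertices, and we can forget the weights.

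\paragraph{Deletion.} By Baker's technique, the clusters split into $k$ classes such that deleting any one class leaves treewidth $O_r(k)$. We delete a random class. If $k$ is of order $\ell/\eps^2$, then $P$ survives with probability $1-O(\eps)$. When it does not, we route its endpoints through a fixed hub vertex and lose at most $2D$.

\paragraph{Shortcutting.} Each cluster is represented by a single center, so following $P$ costs an error of $2\delta$ per visited cluster. We therefore add edges that let every walk skip all but $O(\ell)$ of its clusters. This brings the error down to $O(\ell\delta)=O(\eps D)$ and multiplies the treewidth by $O(\ell)$, giving $O_r(k\ell)=O_r(\ell^2/\eps^2)$.

\subsection{Related Work}

The idea of shortcutting a decomposition tree, paying $\log\log n$ both in hops and in width, is due to Filtser and Le~\cite{FL22}. Our Lemma~\ref{lm:shortcut} plays the role of their tree emulator. We prove it differently, by combining logarithmic-height tree decompositions~\cite{Bod88} with the indexing of Fenwick trees~\cite{Fen94}. Le, Milenkovi\'c, Solomon and Than~\cite{LMST25} showed that the product of hop bound and treewidth in the emulator is optimal.

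The deletion step (Lemma~\ref{lm:delete}) is a theorem of DeVos \etal~\cite{DDO04}, in the linear and algorithmic form of Demaine, Hajiaghayi and Kawarabayashi~\cite{DHK05}. We include a proof so that the whole passage from the structure theorem to the embedding can be checked here. That proof is not new; it follows those papers and~\cite{Grohe03,DMW17}.

The work closest to our contraction step is that of Chang, Conroy, Le, Milenkovi\'c, Solomon and Than. They contract a deterministic \emph{shortcut partition}, whose cluster graph has small hop diameter. This gives deterministic additive embeddings of treewidth $O(\eps^{-4})$ for planar graphs~\cite{CCLMST23} and $2^{O(1/\eps)}$ for apex-minor-free graphs~\cite{CCLMST24}. With apices, small hop diameter no longer bounds treewidth. Our observation is that a random deletion in the cluster graph repairs this, and that an ordinary random partition then suffices. Paying $O(D)$ for a pair that fails with probability $O(\eps)$ is also how~\cite{CFKL20} treats apices.

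Random clusterings also underlie the multiplicative embeddings of~\cite{CLPP23}. Recently Le~\cite{Le26} obtained expected distortion $1+\eps$ with treewidth $O_r(\eps^{-1}\log n)$ for $K_r$-minor-free graphs. This implies the bound of Theorem~\ref{thm:main} only when $1/\eps=\Omega(\log n/(\log\log n)^2)$.

\section{Preliminaries}

Logarithms are in base $2$. The notation $O_r(\cdot)$ hides factors depending on $r$, and running times are for fixed $r$. The input $G$ is connected and has nonnegative edge weights, and we assume $n\ge4$ and $D>0$. For convenience, consecutive vertices of a \emph{walk} may be adjacent or equal.

A \emph{tree decomposition} of a graph $J$ is a tree $T$ with a \emph{bag} $B_x\subseteq V(J)$ at each node $x$, such that every edge lies in a bag and the nodes whose bags contain a given vertex form a nonempty subtree. The treewidth of $J$ is the least possible maximum bag size, minus one. In a rooted tree the root has \emph{depth} $1$, the \emph{height} is the largest depth, and every node is its own ancestor and descendant. We use three standard facts.
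\begin{enumerate}[label=(T\arabic*),noitemsep]
\item If $y$ lies on the path of $T$ from $x$ to $x'$, then every walk from $B_x$ to $B_{x'}$ meets $B_y$.
\item Every $S\subseteq V(J)$ is \emph{halved} by some bag $B$: each component of $J-B$ contains at most $|S|/2$ vertices of $S$.
\item Every clique of $J$ is contained in a bag.
\end{enumerate}

\begin{theorem}[Klein, Plotkin and Rao~\cite{KPR93}; see also~\cite{FT03}]\label{thm:KPR}
For every $r$ there is $\beta\ge1$ as follows. Given a weighted $K_r$-minor-free graph $G$ and $\delta>0$, one can sample in polynomial time a partition of $V(G)$ into \emph{clusters} such that $d_G(u,v)\le\delta$ whenever $u,v$ share a cluster, and each edge $e$ joins different clusters with probability at most $\beta\, w(e)/\delta$.
\end{theorem}

We may assume that the clusters induce connected subgraphs, since splitting a cluster into its components cuts no further edge.

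\section{Shortcutting Tree Decompositions}\label{sec:shortcut}

This section concerns arbitrary unweighted graphs. Its goal is the following lemma.

\begin{lemma}\label{lm:shortcut}
Let $J$ be a graph on at most $n$ vertices, given with a tree decomposition whose bags have size at most $b$. Let $\ell$ be an integer with $2^\ell>1+\log n$. One can construct in polynomial time a graph $J^+$ on $V(J)$, of treewidth less than $6b\ell$, with the following property. For every walk $a_0,\dots,a_m$ in $J$ there are indices $0=i_0\le i_1\le\dots\le i_q=m$, with $q\le2\ell$, such that $a_{i_0},a_{i_1},\dots,a_{i_q}$ is a walk in $J^+$.
\end{lemma}

We first make the decomposition shallow, as in~\cite{Bod88}.

\begin{claim}\label{clm:height}
One can construct in polynomial time a rooted tree decomposition of $J$ with bags of size at most $6b$ and height at most $1+\log n$.
\end{claim}
\begin{proof}
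Write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. We recurse on sets $U$ with $|N(U)|\le4b$, starting from $U=V(J)$. By (T2), choose given bags $X$ and $Y$ that halve $U$ and $N(U)$, respectively. Create a node with bag
\[
 B=N(U)\cup\big(U\cap(X\cup Y)\big)~,
\]
so $|B|\le6b$. Obtain its children by recursing on each component $U'$ of $J[U\setminus(X\cup Y)]$.

The set $U'$ lies in one component of $J-X$, so $|U'|\le|U|/2$, which gives the height bound. Also $N(U')\subseteq B$. The vertices of $N(U')$ outside $X\cup Y$ belong to $N(U)$ and lie in the same component of $J-Y$ as $U'$, so there are at most $2b$ of them. Hence $|N(U')|\le4b$, as the recursion requires.

The sets $U'\cup N(U')$ meet each other only inside $B$, and each meets $B$ exactly in $N(U')$. Every edge of $J[U\cup N(U)]$ lies in $B$ or in one of these sets. By induction, the call on $U$ therefore returns a tree decomposition of $J[U\cup N(U)]$ whose root bag contains $N(U)$.
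\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:shortcut}]
Take the decomposition $(T,\{B_x\})$ of Claim~\ref{clm:height}; its height is less than $2^\ell$. For a node $y$, let $\reach(y)\in\{1,2,4,\dots,2^{\ell-1}\}$ be the largest power of two dividing the depth of $y$. Say that $y$ \emph{covers} those of its descendants that are at most $\reach(y)$ levels below it, including $y$ itself. Put
\[
 B_x^+=\bigcup_{y\text{ covers }x}B_y~,
\]
and let $J^+$ be the graph obtained by making every $B_x^+$ a clique.

\emph{Treewidth.} Each old bag $B_y$ has been copied onto a subtree containing $y$. So the nodes holding a given vertex still form a subtree, and $(T,\{B_x^+\})$ is a tree decomposition of $J^+$. Two ancestors of $x$ with the same reach $2^i$ are at least $2^{i+1}$ levels apart, so they cannot both cover $x$. Thus at most $\ell$ nodes cover $x$, and $|B_x^+|\le6b\ell$.

\emph{Walks.} We can travel from a node $y$ to any descendant $x$ in at most $\ell$ jumps, each going from a node to one that it covers. Indeed, if the current node $z$ covers $x$, jump to $x$ and stop. Otherwise jump $\reach(z)$ levels toward $x$. A jump of the second kind at least doubles the reach, so there are at most $\ell-1$ of them.

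Now choose nodes $x,x'$ with $a_0\in B_x$ and $a_m\in B_{x'}$, and travel to both from their lowest common ancestor. This gives nodes $x=x_0,x_1,\dots,x_q=x'$ with $2\le q\le2\ell$, in order along the path from $x$ to $x'$ and possibly with repetitions. Of any two consecutive nodes one covers the other, so each $B_{x_{j-1}}\cup B_{x_j}$ is a clique in $J^+$.

Set $i_0=0$ and $i_q=m$. For $0<j<q$, given that $a_{i_{j-1}}\in B_{x_{j-1}}$, apply (T1) to the walk $a_{i_{j-1}},\dots,a_m$ to find $i_j\ge i_{j-1}$ with $a_{i_j}\in B_{x_j}$. Then $a_{i_0},\dots,a_{i_q}$ is a walk in $J^+$.
\end{proof}

\section{Embedding Minor-free Graphs (Proof of Theorem~\ref{thm:main})}\label{sec:embed}

We need one more statement about unweighted graphs. Its proof is in Section~\ref{sec:baker}.

\begin{lemma}[\cite{DDO04,DHK05}]\label{lm:delete}
For every $r$ there is $\gamma\ge1$ as follows. Given a $K_r$-minor-free graph $F$ and an integer $k\ge2$, one can compute, in time polynomial in $|V(F)|$ and $k$, a partition of $V(F)$ into possibly empty sets $Z_0,\dots,Z_{k-1}$, and for each $i$ a tree decomposition of $F-Z_i$ with bags of size at most $\gamma k$.
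\end{lemma}

\subsection{The Construction}

If $\eps^{-2}\ge n$ then $H=G$ satisfies the theorem, so assume $\eps^{-2}<n$. Let $\ell$ be the least integer with $2^\ell>1+\log n$, and set
\[
 \delta=\frac{\eps D}{12\ell}~,\qquad\qquad k=\left\lceil\frac{52\beta\ell}{\eps^2}\right\rceil~.
\]
\begin{enumerate}
\item \textbf{Contract.} Sample connected clusters by Theorem~\ref{thm:KPR} with parameter $\delta$, and pick a \emph{center} in each. Write $C(v)$ for the cluster of $v$ and $c(v)$ for its center, so that $d_G(v,c(v))\le\delta$. Let $F$ be the unweighted graph obtained by contracting every cluster. As a minor of $G$, it is $K_r$-minor-free.
\item \textbf{Delete.} Apply Lemma~\ref{lm:delete} to $F$ and $k$. Choose $i\in\{0,\dots,k-1\}$ uniformly at random and let $J=F-Z_i$.
\item \textbf{Shortcut.} Apply Lemma~\ref{lm:shortcut} to $J$, with $b=\gamma k$, to obtain $J^+$.
\end{enumerate}
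Fix any vertex $s\in V$ as the \emph{hub}. The host graph $H$ has vertex set $V$ and three kinds of edges:
\begin{enumerate}[label=(\alph*),noitemsep]
\item an edge between the centers of every two clusters adjacent in $J^+$;
\item an edge from every non-center $v$ to $c(v)$;
\item an edge from $s$ to every other vertex.
\end{enumerate}
Each edge $uv$ of $H$ gets weight $d_G(u,v)$, so $d_H\ge d_G$ by the triangle inequality. Since $k=O_r(n\log\log n)$, the construction takes polynomial time.

\subsection{Treewidth and Distortion}

\begin{lemma}\label{lm:tw}
The treewidth of $H$ is at most $6\gamma k\ell=O_r(\ell^2/\eps^2)$.
\end{lemma}
\begin{proof}
The edges (a) form a copy of $J^+$ together with isolated vertices, and the edges (b) attach leaves to it. This graph has treewidth at most $6\gamma k\ell-1$. Adding $s$ to every bag takes care of the edges (c).
\end{proof}

Fix $u,v\in V$ and, independently of the random choices, a shortest path $P$ between them. We say that $P$ \emph{survives} if every cluster that it meets is a vertex of $J$.

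\begin{lemma}\label{lm:survive}
$P$ survives with probability at least $1-\eps/4$.
\end{lemma}
\begin{proof}
Let $M$ be the number of clusters that $P$ meets. It exceeds the number of edges of $P$ that join different clusters by at most one. Since $P$ has length at most $D$,
\[
 \E[M]\le1+\frac{\beta D}{\delta}=1+\frac{12\beta\ell}{\eps}\le\frac{13\beta\ell}{\eps}~.
\]
Once the clusters are fixed, each is deleted with probability $1/k$. By the union bound, $P$ fails to survive with probability at most $\E[M]/k\le\eps/4$.
\end{proof}

\begin{lemma}\label{lm:dist}
If $P$ survives, then $d_H(u,v)\le d_G(u,v)+\eps D/2$.
\end{lemma}
\begin{proof}
The clusters of the successive vertices of $P$ form a walk in $J$. By Lemma~\ref{lm:shortcut} there are vertices $u=v_0,v_1,\dots,v_q=v$, in order along $P$ and with $q\le2\ell$, such that $C(v_0),\dots,C(v_q)$ is a walk in $J^+$. Then $u,c(v_0),\dots,c(v_q),v$ is a walk in $H$, and its length is at most
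\[
 2\delta+\sum_{j=1}^q\big(d_G(v_{j-1},v_j)+2\delta\big)=d_G(u,v)+(2q+2)\delta\le d_G(u,v)+6\ell\delta=d_G(u,v)+\frac{\eps D}{2}~.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The treewidth bound is Lemma~\ref{lm:tw}, as $\ell=O(\log\log n)$. The edges at the hub ensure that $d_H(u,v)\le2D$ always. Together with Lemmas~\ref{lm:survive} and~\ref{lm:dist}, this gives
\[
 \E[d_H(u,v)]\le d_G(u,v)+\frac{\eps D}{2}+\frac{\eps}{4}\cdot2D=d_G(u,v)+\eps D~.\qedhere
\]
\end{proof}

\section{Baker's Technique in Minor-free Graphs (Proof of Lemma~\ref{lm:delete})}\label{sec:baker}

All graphs in this section are unweighted, and distances count edges.

\subsection{Graph Minor Theory}

A graph $Q$ is \emph{$h$-almost embeddable} if $Q=Q_0\cup W_1\cup\dots\cup W_p$ with $p\le h$, where:
\begin{itemize}[noitemsep]
\item $Q_0$ is drawn without crossings in a connected surface of Euler genus at most $h$.
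\item The \emph{vortices} $W_1,\dots,W_p$ are vertex-disjoint graphs, and they are assigned disjoint closed discs in the surface.
\item The disc of a vortex $W$ meets the drawing exactly in the vertices $u_1,\dots,u_m$ that $W$ shares with $Q_0$. These form the \emph{perimeter} of $W$ and lie on the boundary of the disc in this order. Moreover, $W$ has a path decomposition $X_1,\dots,X_m$ with $u_j\in X_j$ and $|X_j|\le h$ for all $j$.
\end{itemize}
In a tree decomposition $(T,\{V_t\})$ of $F$, the \emph{torso} $F_t$ is obtained from $F[V_t]$ by making $V_t\cap V_{t'}$ a clique for every neighbor $t'$ of $t$.

\begin{theorem}[Robertson and Seymour~\cite{RS03}; algorithms in~\cite{DHK05,GKR13}]\label{thm:RS}
For every $r$ there is $h\ge1$ as follows. Every $K_r$-minor-free graph $F$ has a tree decomposition $(T,\{V_t\})$ in which adjacent bags share at most $h$ vertices, and every node $t$ has a set $A_t\subseteq V_t$ of at most $h$ \emph{apices} such that $F_t-A_t$ is $h$-almost embeddable. The decomposition, apices, drawings and vortices can be computed in polynomial time.
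\end{theorem}

\begin{theorem}[Eppstein~\cite{Epp00}; see also~\cite{DMW17}]\label{thm:Epp}
Given a graph of radius at most $k$, where $k\ge1$, drawn without crossings in a surface of Euler genus $g$, one can compute in polynomial time a tree decomposition with bags of size $O((g+1)k)$.
\end{theorem}

\subsection{Layering and Gluing}

\begin{claim}\label{clm:layer}
Every $h$-almost embeddable graph $Q$ has a \emph{layering} $\lambda:V(Q)\to\{1,2,\dots\}$ such that the values at the ends of an edge differ by at most one, and for all $a,k\ge1$ the set $L=\{v: a\le\lambda(v)<a+k\}$ induces a graph having a tree decomposition with bags of size $O(h^2k)$.
\end{claim}
\begin{proof}
Start from $Q_0$. In the disc of each vortex draw the path $u_1u_2\cdots u_m$ and a new vertex adjacent to every $u_j$. Identify the new vertices into one vertex $\rho$, using one handle per identification; if there is no vortex, let $\rho$ be a new isolated vertex. Then add edges inside faces until the graph is connected. The resulting graph $Q'$ is drawn in a surface of Euler genus at most $3h$.

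Let $\lambda(v)=d_{Q'}(\rho,v)$ for $v\in V(Q_0)$, and $\lambda(v)=1$ for every vertex of a vortex. The two rules agree on the perimeters. Every edge of $Q$ lies in $Q_0$ or in a vortex, so its ends differ by at most one.

In $Q'$, delete the vertices at distance at least $a+k$ from $\rho$, and contract those at distance less than $a$ into one vertex. The resulting minor has radius at most $k$ and contains $Q'[L\cap V(Q_0)]$. By Theorem~\ref{thm:Epp}, this last graph has a tree decomposition with bags of size $O(hk)$. If $a>1$ then $L$ avoids the vortices and we are done.

If $a=1$ then $L$ contains all the vortices. For each perimeter vertex $u_j$, add $X_j$ to every bag that contains $u_j$. This covers all vortex vertices and edges, and multiplies bag sizes by at most $h$. A vortex vertex belongs to $X_j$ for an interval of indices $j$, and $u_ju_{j+1}$ is always an edge of $Q'$, so the bags that now contain it form a subtree.
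\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:delete}]
Apply Theorem~\ref{thm:RS} and root $T$. Let $S_t$ be the intersection of $V_t$ with the bag of its parent, with $S_t=\emptyset$ at the root. The sets $V_t\setminus S_t$ partition $V(F)$. Let $\lambda_t$ be the layering of $F_t-A_t$ from Claim~\ref{clm:layer}, extended by $0$ on $A_t$. Place each $v\in V_t\setminus S_t$ in the class $Z_i$ with $i\equiv\lambda_t(v)\pmod k$.

Fix $i$ and $t$. No vertex of $F_t-(A_t\cup S_t\cup Z_i)$ has $\lambda_t\equiv i\pmod k$, so each component of this graph lies within $k$ consecutive layers. Claim~\ref{clm:layer} gives each component a tree decomposition with bags of size $O(h^2k)$. Join these trees arbitrarily and add the at most $2h$ vertices of $(A_t\cup S_t)\setminus Z_i$ to every bag. The result is a tree decomposition of $F_t-Z_i$.

If $t'$ is the parent of $t$, then $S_t\setminus Z_i$ is a clique in both $F_t-Z_i$ and $F_{t'}-Z_i$. By (T3) it lies in a bag of each of their decompositions, and we link these two bags. Doing so for every edge of $T$ produces a tree decomposition of $F-Z_i$ with bags of size $O(h^2k)$. All steps, including those in Claim~\ref{clm:layer}, take polynomial time.
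\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Removing the Dependence on $n$ (Proof of Theorem~\ref{thm:free})}

The treewidth above depends on $n$ only through the height in Claim~\ref{clm:height}, and a second deletion controls that height. The \emph{treedepth} $\td(J)$ is $0$ if $J$ has no vertices, is $1+\min_v\td(J-v)$ if $J$ is connected, and is otherwise the maximum over the components. It does not increase under taking subgraphs. Hodor, La, Micek and Rambaud derive the following from results of Dvo\v{r}\'ak and Sereni, of DeVos \etal, and of Illingworth, Scott and Wood, using an idea of Esperet and Norin.

\begin{theorem}[{\cite[Sections 1 and 9]{HLMR26}}]\label{thm:td}
For every $r\ge2$ there is $\gamma'$ as follows. For every $K_r$-minor-free graph $F$ and integer $k\ge1$, there is a random set $Z'\subseteq V(F)$ that contains each vertex with probability at most $1/k$ and always satisfies $\td(F-Z')\le\gamma'k^{r-1}$.
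\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Change the choice of $X$ in Claim~\ref{clm:height}. In the first call take $X=\emptyset$. In every later call $J[U]$ is connected, and we take $X=\{v\}$ for a vertex $v\in U$ with $\td(J[U]-v)<\td(J[U])$. The bound on the bags used only $|X|\le b$, and the height is now at most $1+\td(J)$. Hence Lemma~\ref{lm:shortcut}, without its running time, holds whenever $2^\ell>1+\td(J)$.

Run the construction of Section~\ref{sec:embed} with $J=F-(Z_i\cup Z')$ and $k=\lceil104\beta\ell/\eps^2\rceil$, where $\ell$ is the least positive integer for which $2^\ell>1+\gamma'k^{r-1}$. Then $\ell=O_r(\log(2/\eps))$. Each cluster is deleted with probability at most $2/k$, and the doubled constant in $k$ keeps Lemma~\ref{lm:survive} valid. The rest of the analysis is unchanged and gives treewidth $O_r(\ell^2/\eps^2)$.
\end{proof}

\end{document}
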